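\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\AI}{\overline{A}_0}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{nota}{Notation}

\title{When the automorphisms of $\Kum(E\times E)$ act on the points mod $p$
by the alternating group}
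\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
Logan and Patashnick state that if the automorphisms of $\Kum(E\times E)$
coming from characteristic zero are transitive on the $\F_p$-points, then they
induce the alternating group. We give a proof that uses no machine computation,
treats all odd primes together, and needs only elementary facts about
permutations. It also shows that the statement requires a correction: when
$p\equiv1\bmod4$ and $j(E)$ is $0$ or $-3375$, the group is the symmetric group.

\section{Introduction}

The Markoff surface $x^2+y^2+z^2=3xyz$ carries three involutions, each changing
one coordinate. Bourgain, Gamburd and Sarnak \cite{bgs} showed that the
resulting action on the nonzero points mod $p$ is transitive for almost all $p$.
Meiri and Puder \cite{mp} showed that, for $p\equiv1\bmod4$, transitivity forces
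the action on points up to sign to be alternating or symmetric. Logan and
Patashnick \cite{lp} took up the same question for a family of K3 surfaces.

\begin{nota}
Let $p$ be an odd prime and $E$ an elliptic curve over $\F_p$ whose $2$-torsion
is rational. Let $K=\Kum(E\times E)$ be the minimal resolution of
$(E\times E)/\pm1$, and put $\Omega=K(\F_p)$. Let $X$ be the complex Kummer
surface obtained in the same way from a lift of $E$ without complex
multiplication. We write $A_0$ for the image of the reduction map
$\Aut X\to\Aut K$, and $\AI$ for the image of $A_0$ in $\Sym(\Omega)$.
\end{nota}

\begin{defn}
The curve $E$ is {\em exceptional} if $p\equiv1\bmod4$ and
$j(E)\in\{0,-3375\}$.
\end{defn}

\begin{thm}\label{thm:main}
Suppose that $\AI$ is transitive. Then $\AI=\Alt(\Omega)$ if $E$ is not
exceptional, and $\AI=\Sym(\Omega)$ if $E$ is exceptional.
\end{thm}

The main theorem of \cite{lp} asserts that $\AI=\Alt(\Omega)$ whenever $\AI$ is
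transitive. In that form it is false. In Section~\ref{sec:example} we check by
hand that $\AI$ is transitive for $y^2=x^3-1$ over $\F_{13}$, so that it is the
symmetric group on $408$ points. Theorem~\ref{thm:main} proves their statement
in every case where it holds and determines the group in the others. The example
also gives a negative answer to their question whether all of $\Aut K$ acts
evenly.

As in \cite{lp}, the proof has two parts. To show that $\AI$ contains the
alternating group, Logan and Patashnick, adapting an idea of \cite{mp}, raise a
translation to a power supported on the $16$ exceptional curves. They prove
primitivity using long words found by computer, apply a theorem of Praeger
\cite{praeger}, and compute the cases $p\le7$ separately. We keep their first
step, but apply it to a fibration for which the support is only $8$ of the $16$
curves. Commutators then shrink the support to one curve, and one more
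commutator is a $3$-cycle.

For the parity, they count fixed points of twelve generators using explicit
equations. We instead generate $\Aut X$ by the automorphisms coming from
$E\times E$ together with three kinds of automorphism that have no fixed points.
After reduction, these can acquire fixed points only on new rational curves,
which come from endomorphisms of $E$ of degree $1$ or $2$. This is the source of
the two exceptions.

The polyhedron from which we obtain generators is that of Keum and Kond\=o
\cite{kk}. We derive it from a theorem of Borcherds \cite{borcherds}, in the
form given by Dolgachev and Kond\=o \cite{dk}, and use it according to
Borcherds's method. Our involutions are of the kinds studied by Kond\=o and
Mukai \cite{mukai} and by Barth and Peters \cite{bp}. The fibration is one of
those classified by Oguiso \cite{oguiso} and given by equations in \cite{ks}.
Shrinking supports by commutators is a classical device. Standard facts about K3
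surfaces can be found in \cite{huy}.

\section{The Kummer surface and its automorphisms}

Regard the lift of $E$ as an elliptic curve over $\Z_p$. Its $2$-torsion is
rational by Hensel's lemma. As $p$ is odd, the Kummer construction gives a
smooth projective scheme $\cK$ over $\Z_p$ with special fibre $K$, and $X$ is
obtained from the generic fibre by an embedding $\Q_p\to\mathbb C$.

Identify $E[2]$ with the additive group of $\F_4=\{0,1,\omega,\bar\omega\}$, so
that $E[2]^2$ is the affine plane over $\F_4$.

\begin{defn}
For $a\in\F_4^2$, let $N_a$ be the exceptional curve above $a$. A line
$L\subset\F_4^2$ of slope $0$, $1$ or $\infty$ has an equation $y=c$, $x-y=c$ or
$x=c$. The same equation defines a curve on $E\times E$, whose image on the
Kummer surface we also call $L$. These $16+12$ curves are the {\em special
curves}.
\end{defn}

The special curves are smooth rational curves defined over $\Z_p$. The curve
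$N_a$ meets $L$ transversally in one point if $a\in L$, and there are no other
intersections. For each of the three slopes, the four divisors
\begin{equation}\label{eq:fibre}
2L+\sum_{a\in L}N_a
\end{equation}
are fibres of the elliptic fibration induced by $y$, $x-y$ or $x$.

\begin{defn}
Let $\Aff$ be the group of automorphisms induced by $\GL_2(\Z)$ and the
translations by $E[2]^2$. Let $e\in\Aff$ be induced by $(x,y)\mapsto(x,-y)$. Let
$H\subset\Aff$ be generated by the translations, $(x,y)\mapsto(y,x)$ and
$(x,y)\mapsto(x,x-y)$.
\end{defn}

The group $H$ permutes the special curves and induces all permutations of the
three slopes.

\subsection{Rational curves and generators}

The lattice $S=\Pic X$ has rank $19$ and is generated by the special curves, and
the transcendental lattice is $T=U(2)\oplus\langle4\rangle$; see \cite{kk}. Thus
$S^\vee/S$ has order $16$ and exponent $4$. Since $T$ has odd rank, an
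automorphism acts on $T$ by $\pm1$, and on $S^\vee/S$ by the same sign. It is
therefore determined by its action on $S$, and so is defined over $\Q_p$.
Conversely, by the Torelli theorem, an isometry of $S$ that fixes an ample class
and acts as $-1$ on $S^\vee/S$ comes from an automorphism that negates the
$2$-form.

Since $K$ is not ruled, an automorphism $\phi$ of the generic fibre of $\cK$
preserves the valuation defined by $K$ \cite[Theorem 1]{mm}. It induces a
birational self-map $\bar\phi$ of $K$, which is an automorphism because $K$ is
minimal. This defines the reduction map. Note that $\phi$ need not extend to all
of $\cK$.

\subsubsection{A polyhedron in the nef cone}

A {\em hyperoval} in $\P^2(\F_4)$ is a set of six points meeting every line in
$0$ or $2$ points. We use the following result about lattices.

\begin{thm}[{\cite[\S8, Example 5]{borcherds}, \cite[\S3]{dk}}]
There is an even lattice $M$ of signature $(1,21)$, with
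$M^\vee/M\cong(\Z/2)^2$, generated by $42$ vectors of square $-2$ that are
identified with the points and lines of $\P^2(\F_4)$. Two distinct generators
have product $1$ if they are incident and $0$ otherwise. The vector
$\lambda=2L+\sum_{a\in L}a$ does not depend on the line $L$. For each hyperoval
$O$, the vector $r_O=\lambda-\frac12\sum_{a\in O}a$ lies in $M^\vee$ and has
square $-1$.

The hyperplanes orthogonal to $(-2)$-vectors of $M$ and $(-1)$-vectors of
$M^\vee$ divide the positive cone into chambers. One closed chamber $D$ is
defined by having nonnegative product with the $42$ generators and all the
$r_O$.
\end{thm}

We call the $42$ generators and the $r_O$ the {\em simple roots}. Collineations
and correlations of $\P^2(\F_4)$ act on $M$ and preserve $D$.

Let $\ell$ be the line at infinity. Let $Q_0,Q_1,Q_\infty$ be its points of
slope $0,1,\infty$, and let $P,P'$ be the other two. The set $J=\{P,\ell,P'\}$
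spans a root lattice $A_3$. The generators orthogonal to $J$ are the $16$ affine
points and the $12$ affine lines of slope $0,1,\infty$. They have the same Gram
matrix as the special curves, and its rank $19$ is the rank of $J^\perp$. Hence
$S$ embeds in $J^\perp$. An affine line through $P$ projects to a generator of
$A_3^\vee/A_3$, so $A_3\oplus J^\perp$ has index $4$ in $M$. Therefore $J^\perp$
has discriminant $16$, and $S=J^\perp$.

Those hyperplanes that do not contain $S$ divide the positive cone of $S_\R$
into chambers. An automorphism of $X$ extends to $M$, acting on $A_3$ by the
sign with which it acts on $S^\vee/S$. So $\Aut X$ permutes these chambers.

\begin{lem}\label{lem:facets}
The cone $D_S=D\cap S_\R$ is a chamber contained in the nef cone of $X$. Each
special curve is orthogonal to a facet of $D_S$. Every other facet is orthogonal
to some $Q_s$, or to a simple root of one of the following types:
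\begin{enumerate}
\item[\rm I.] an affine line through $P$ or $P'$;
\item[\rm II.] $r_O$, where $O$ contains two of the $Q_s$;
\item[\rm III.] $r_O$, where $O$ contains one of the $Q_s$ and one of $P,P'$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum $\sigma$ of the special curves is nef, has positive square, and has
positive product with every simple root outside $J$. So it is interior to $D_S$,
which proves the first claim. If $C$ is special, then
$\sigma+\frac12(\sigma\cdot C)C$ is orthogonal to $C$ and has positive product
with the other simple roots outside $J$. This proves the second.

The only simple roots outside $J$ not listed are the $r_O$ with
$O\cap\ell=\emptyset$ or $O\cap\ell=\{P,P'\}$. Their projections to $S_\R$ have
square $0$ and $1$ respectively, so they are orthogonal to no vector of positive
square in $S_\R$.
\end{proof}

\subsubsection{Generators without fixed points}

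If a hyperoval meets $\ell$, its four affine points form a parallelogram whose
sides and diagonals pass through the other three points of $\ell$. Up to the
action of $H$ and the naming of $P,P'$, the three types therefore take the forms
below. In each case we specify a subgroup $Z\subset\F_4^2$ of order $4$, a set
$I\supset J$ of simple roots, and a symmetry $\pi$ of the plane preserving $I$.

\begin{enumerate}
\item[I.] The root is the line $m$ through $0$ and $P'$, and $Z$ is its affine
part. The set $I=J\cup\{m\}$ is the path $P,\ell,P',m$, of type $A_4$. Choose
linear coordinates $(\xi,\eta)$ in which $m$ is $\xi=0$ and $P$ lies on
$\eta=0$. Let $\pi$ be the correlation given by
\[
(a,b)\mapsto\{\eta=\bar a\xi+\bar b+\omega\},\qquad
\{\eta=a\xi+b\}\mapsto(\bar a,\bar b+\omega).
\]
It exchanges the line $\xi=a$ with the point at infinity of slope $\bar a$ in
these coordinates, and it reverses the path $I$. Its square is the translation
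$(\xi,\eta)\mapsto(\xi,\eta+1)$.

\item[II.] The root is $r_O$ for $O=O_c=Z\cup\{Q_0,Q_\infty\}$, where
$Z=\{y=c\bar x\}$ and $c\ne0$. The set $I=J\cup\{Q_1,r_O\}$ has type
$D_4\times A_1$. Put $\pi(x,y)=(c\bar y,c\bar x)$.

\item[III.] The root is $r_O$ for $O=Z\cup\{Q_1,P\}$, where
$Z=\{0,x_0\}\times\{0,y_0\}$ with $x_0,y_0$ distinct and nonzero. The set
$I=J\cup\{r_O\}$ has type $B_4$. Let $\pi$ be the translation by $(x_0,y_0)$.
\end{enumerate}
In types II and III, $\pi$ is an involution fixing every element of $I$.

Let $\cC$ be the set of special curves orthogonal to $I$. It is permuted by
$\pi$, and consists of the twelve $N_a$ with $a\notin Z$ and the lines in the
table. The table also defines a $\pi$-invariant divisor $h$ with support $\cC$.

\begin{center}
\begin{tabular}{c|l|l}
type & lines in $\cC$ & coefficients of $h$\\ \hline
I & all twelve & $1$ on every curve\\ \hline
II & the eight of slope $0,\infty$ & $4$ on the lines, $3$ on the $N_a$\\ \hline
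III & the four of slope $1$, & $11$ on lines of slope $1$, $8$ on the sides,\\
 & and the four sides & $9$ on $N_a$ if $a$ lies on a side,\\
 & $x=0,x_0$ and $y=0,y_0$ & $5$ on the other $N_a$
\end{tabular}
\end{center}
In every case $h\cdot C\in\{1,2\}$ for $C\in\cC$. Thus $h$ is nef and big on
both $X$ and $K$, and the curves of $h$-degree zero are those disjoint from all
members of $\cC$. We call these the {\em null curves}.

\begin{lem}\label{lem:null}
On $X$ and on $K_{\overline{\F}_p}$, the irreducible null curves are the images
of the elliptic subgroups $B\subset E\times E$ that satisfy $B[2]=Z$ and have
the following form:
\begin{enumerate}
\item[\rm I.] the graph of an automorphism $\alpha$ with $\alpha^2-\alpha+1=0$;
\item[\rm II.] the graph of an automorphism $\alpha$;
\item[\rm III.] the image of $(\alpha,\alpha-1)$, where $\alpha^2-\alpha+2=0$.
\end{enumerate}
In particular there are none on $X$, so $h$ is ample on $X$.
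\end{lem}

\begin{proof}
Let $C$ be an irreducible null curve. It is not one of the $N_a$; let $B$ be its
preimage in $E\times E$. Let $f_0,f_1,f_\infty$ be the classes of fibres of
$y,x-y,x$ on $E\times E$, any two of which have product $1$. By
\eqref{eq:fibre}, for $L$ of slope $s$ we have
\begin{equation}\label{eq:degree}
B\cdot f_s=2C\cdot L+\sum_{a\in L}C\cdot N_a .
\end{equation}
The set $\cC$ contains four parallel lines, each meeting $Z$ once. Hence
$n=C\cdot N_a$ is the same for all $a\in Z$, and $B\cdot f_s=n|L\cap Z|$ for
$L\in\cC$ of slope $s$. In particular $n>0$. Pulling $C$ back to the blow-up of
$E\times E$ gives $B^2=2C^2+4n^2$.

Apply the Hodge index theorem to $B$ and $f_0+f_\infty$ in types I and II, and
to $B$ and $f_0+f_\infty+3f_1$ in type III. This gives $2B^2\le(2n)^2$ and
$14B^2\le(7n)^2$ respectively. So $C^2\le-n^2$ in types I and II, and
$C^2\le-n^2/4$ in type III. Thus $C^2=-2$, and $n=1$ except possibly for $n=2$
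in type III. If $n=2$, then $C+\sum_{a\in Z}N_a$ is orthogonal to all sixteen
$N_a$ and has square $6$. This is impossible: their orthogonal complement in
$2$-adic cohomology is $U(2)^3\otimes\Z_2$, on $X$ and hence on
$K_{\overline{\F}_p}$, and there every square is divisible by $4$.

So $B$ is a double cover of $C\cong\P^1$ branched at four points. It is
therefore an elliptic subgroup with $B[2]=Z$. In types I and II both projections
have degree $1$ on $B$, so $B$ is the graph of an automorphism $\alpha$. In type
I we also have $\deg(1-\alpha)=1$, so $\tr\alpha=1$. In type III the map $x-y$
identifies $B$ with $E$. Then $x$ and $y$ become endomorphisms $\alpha$ and
$\alpha-1$ of degree $2$, and again $\tr\alpha=1$. Conversely, for any $B$ as in
the statement, \eqref{eq:degree} shows that its image is null.
\end{proof}

\begin{prop}\label{prop:gens}
For each $(Z,I,\pi)$ as above, $X$ has an automorphism $\phi$ without fixed
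points that negates the $2$-form and permutes $\cC$ as $\pi$ does. In type
{\rm I}, $\phi^2$ is the translation by a nonzero element of $Z$. In types
{\rm II} and {\rm III}, $\phi^2=1$, and in type {\rm II}, $\phi$ commutes with
$e$. These automorphisms and $\Aff$ generate $\Aut X$.
\end{prop}

\begin{proof}
{\em Construction.} Let $w$ be the longest element of the finite reflection
group defined by $I$. It is trivial on $I^\perp$. On the span of $I$ it is minus
the reversal in type I, and $-1$ in the other types. So $\phi=w\pi$ is $-1$ on
$I$ and agrees with $\pi$ on $I^\perp$. In particular $\phi^2=\pi^2$.

We claim that $\phi$ is trivial on $M^\vee/M$. Reflections in $(-2)$-vectors are
trivial there. The three hyperovals $O_c$ meet pairwise in three points, so the
$r_{O_c}$ have pairwise product $1/2$ and represent the three nonzero classes.
The same holds in any affine coordinates.
\begin{itemize}
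\item In type I, $\pi$ has order $4$ and commutes with
$(\xi,\eta)\mapsto(\omega\xi,\eta)$, which permutes the three classes
cyclically. So $\pi$ acts trivially, as does $w$.
\item In type II, $\pi$ sends $O_{c'}$ to $O_{c^2/c'}$. So it fixes the class of
$r_O$ and exchanges the other two. The reflection $s_O$ in $r_O$ does the same,
and hence so does $w$.
\item In type III, $w$ is the product of the reflections in four orthogonal long
roots, which have square $-2$. The translation $\pi$ lies in the perfect group
$\PSL_3(\F_4)$. Both therefore act trivially.
\end{itemize}
It follows that $\phi v+v\in M\cap J^\perp=S$ for all $v\in M^\vee$. Since
$M^\vee$ projects onto $S^\vee$, the isometry $\phi$ acts as $-1$ on $S^\vee/S$.
It fixes the ample class $h$, so it is an automorphism negating the $2$-form.

The involution $e$ preserves the $24$ special curves orthogonal to $Q_1$. These
span a lattice of rank $18$, so $e$ acts on $S$ as the reflection in
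$Q_1^\perp$. This is also the restriction to $S$ of the longest element for
$J\cup\{Q_1\}$. In type II, therefore, $e\phi=\phi e=s_O\pi$ on $S$.

{\em Fixed points.} In types II and III, $\phi$ is an involution negating the
$2$-form, so its fixed locus is a union of curves. Each member of $\cC$ is
disjoint from its image under $\pi$. Any fixed curve would thus be null, and
there is none.

In type I, $\phi^2$ has finitely many fixed points. By the Lefschetz formula,
the number of fixed points of $\phi$ is
\[
2+\tr(\phi|S)-3=2+\tr(\phi|M)=\tr(\pi|M)-2,
\]
since $\phi$ and $\pi$ have traces $-4$ and $0$ on the span of $I$. The vector
$\lambda$ and the $21$ points form an orthogonal basis of $M_\Q$, with
$\lambda^2=2$ and $\lambda\cdot\pi\lambda=5$. The equation
$b+\bar b=a\bar a+\omega$ has no solution in $\F_4$, so $P'$ is the only point
lying on its image under $\pi$. Hence $\tr(\pi|M)=(5-1)/2=2$, and $\phi$ has no
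fixed points.

{\em Generation.} Let $\Gamma$ be generated by $\Aff$ and all the $\phi$.
Consider a facet of $D_S$ not orthogonal to a special curve. We claim that some
element of $\Gamma$ takes $D_S$ to the chamber across it. By
Lemma~\ref{lem:facets} and conjugation by $H$, it suffices to treat $Q_1$ and
the three forms above. For $Q_1$ use $e$. In types I and III use $\phi$, which
preserves the facet $D\cap I^\perp$ and reverses its normal. In type II use
$e\phi=s_O\pi$, noting that $\pi$ preserves $D_S$.

Since the nef cone is convex, $\Gamma$ is transitive on the chambers in it. It
remains to consider an automorphism stabilizing $D_S$. It permutes the facets on
the boundary of the nef cone, and hence the special curves. It permutes the
$N_a$, because these meet three other special curves while the lines meet four.
So it lifts to the double cover branched along the $N_a$, and comes from an
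automorphism of the variety $E\times E$ preserving $E[2]^2$. In the absence of
complex multiplication, it lies in $\Aff$.
\end{proof}

\begin{lem}\label{lem:reduction}
For $\phi$ as in Proposition~\ref{prop:gens}, the reduction $\bar\phi$ permutes
$\cC$ as $\pi$ does, and every fixed point of $\bar\phi$ lies on a null curve.
\end{lem}

\begin{proof}
On both fibres of $\cK$, large multiples of $h$ are base point free and have no
higher cohomology. We therefore have a morphism
\[
\gamma:\cK\to\cK'=\operatorname{Proj}\bigoplus_{n\ge0}H^0(\cK,nh),
\]
which contracts the null curves of $K$ and is an isomorphism elsewhere. As
$\phi$ preserves the divisor $h$ and the valuation defined by $K$, it acts on
$\cK'$, and $\gamma\bar\phi=\phi\gamma$ on $K$. The members of $\cC$ avoid the
null curves, so the first claim follows.

A fixed point of $\bar\phi$ off the null curves gives a fixed point of $\phi$ at
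which $\cK'$ is smooth over $\Z_p$. The order of $\phi$ is prime to $p$, so the
fixed subscheme is also smooth over $\Z_p$ there. The point then lifts to a
fixed point in characteristic zero, contrary to Proposition~\ref{prop:gens}.
\end{proof}

\subsection{Actions on the special curves}

Let $E^{\rm tw}$ be the quadratic twist of $E$. A point of $\Omega$ off the
$N_a$ is a pair $\pm(x,y)$, where $(x,y)$ lies in $E(\F_p)^2$ or
$E^{\rm tw}(\F_p)^2$ and is not $2$-torsion. Each $N_a$ is the projectivized
tangent space of $E\times E$, which we identify with $\P^1$.

Let $\Pi\cong\PGL_2(\F_p)^{16}$ be the group of permutations $g$ of $\Omega$
that act on each $N_a(\F_p)$ by some $g_a\in\PGL_2(\F_p)$ and fix all other
points. It is normalized by $\Aff$.

An elliptic curve over $\F_p$ with rational $2$-torsion has order prime to $p$,
because its order is a multiple of $4$ and at most $2p+1$.

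\begin{lem}\label{lem:diag}
The group $\AI$ contains the diagonal subgroup $\Delta\cong\PSL_2(\F_p)$ of
$\Pi$.
\end{lem}

\begin{proof}
Let $n=|E(\F_p)|\,|E^{\rm tw}(\F_p)|$. Matrices in $\SL_2(\Z)$ congruent to $1$
mod $n$ fix every point of $\Omega$ off the $N_a$. As $p\nmid n$, they surject
onto $\SL_2(\F_p)$.
\end{proof}

\begin{lem}\label{lem:separate}
For distinct $a,b\in\F_4^2$, there is $k\in\AI\cap\Pi$ such that $k_a$ has order
$p$ and $k_b=1$.
\end{lem}

\begin{proof}
Let $f(u)=(u-e_1)(u-e_2)(u-e_3)$ be the cubic in a Weierstrass equation of $E$,
so that $K$ is birational to $z^2=f(u)f(v)$. Put $T_0=0$ and $T_i=(e_i,0)$, and
write $N_{ij}$ for the curve above $(T_i,T_j)$. Consider the function
\begin{equation}\label{eq:t}
t=\frac{v-e_2}{u-e_1}.
\end{equation}
By \eqref{eq:fibre}, its divisors of zeros and poles are
\begin{align*}
F_0&=2(L_{y=T_2}+N_{02}+L_{x=T_0})+N_{22}+N_{32}+N_{01}+N_{03},\\
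F_\infty&=2(L_{x=T_1}+N_{10}+L_{y=T_0})+N_{11}+N_{13}+N_{20}+N_{30}.
\end{align*}
These are disjoint and of type $I_2^*$. So $t$ is an elliptic fibration, with
generic fibre
\[
z_1^2=t(u-e_2)(u-e_3)(v-e_1)(v-e_3),\qquad v=e_2+t(u-e_1),
\]
where $z_1=z/(u-e_1)$. The images of the diagonal and antidiagonal of
$E\times E$ are disjoint sections. Both meet $F_0$ in $N_{22}$ and $F_\infty$ in
$N_{11}$. Let $\tau$ be the translation taking one to the other. The same
formulas make sense over $\Z_p$, so $\tau\in A_0$.

On $F_0$ and $F_\infty$, the map $\tau$ is translation by a nonzero element of
the identity component $\mathbb G_a$. It preserves every component and has order
$p$ on each of the eight simple ones. On each double component it fixes at least
two rational points, so its order there divides $p-1$.

For $t\in\F_p^*$, the quartic in $u$ has rational roots of multiplicity at most
$2$. The fibre is thus either smooth with rational $2$-torsion, or of type $I_2$
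or $I_4$. In each case the group of rational points of its smooth locus has
order prime to $p$.

Hence some power $k$ of $\tau$, with exponent prime to $p$, acts as an element
of $\Pi$ that has order $p$ on the eight simple components and is trivial
elsewhere. In particular $k$ is trivial on $N_{00}$. The points
\[
(T_0,T_1),\quad(T_2,T_0),\quad(T_3,T_0),\quad(T_1,T_3)
\]
index simple components, and they represent all four nonzero orbits of
$\GL_2(\Z)$ on $E[2]^2$. A conjugate of $k$ under $\Aff$ is therefore as
required.
\end{proof}

\begin{lem}\label{lem:one}
Let $C$ be a special curve and $q\in C(\F_p)$. Some element of $\AI$ moves $q$
and fixes every point of $\Omega$ outside $C$. Moreover, the stabilizer of $C$
in $A_0$ is $2$-transitive on $C(\F_p)$.
\end{lem}

\begin{proof}
Choose $g\ne1$ in $\AI\cap\Pi$ with as few nontrivial components as possible.
Suppose that $g_a,g_b\ne1$ with $a\ne b$, and take $k$ from
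Lemma~\ref{lem:separate}. The element $k_a$ has exactly one fixed point in
$\P^1(\F_p)$. After conjugating $k$ by $\Delta$, we may assume that $g_a$ moves
this point. Then $[g,k]$ is nontrivial at $a$, but trivial at $b$ and wherever
$g$ is trivial. This contradicts the choice of $g$.

So $g$ is supported on a single $N_a$. As $\Delta$ is $2$-transitive on
$N_a(\F_p)$, both claims hold for this curve. Now $\Aff$ is transitive on the
$N_a$, and $H$ is transitive on the twelve lines. By Lemma~\ref{lem:reduction},
a generator of type I takes some $N_a$ to a line. The special curves thus lie in
one $A_0$-orbit, and the claims hold for all of them.
\end{proof}

We can now prove the first half of Theorem~\ref{thm:main}, in a form that does
not assume transitivity.

\begin{thm}\label{thm:alt}
The rational points of the special curves lie in a single orbit $\Omega_0$ of
$\AI$, and $\AI$ contains $\Alt(\Omega_0)$.
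\end{thm}

\begin{proof}
Let $q$ be the point where $N_a$ meets a line $L\ni a$. Lemma~\ref{lem:one}
gives two elements, supported on $N_a$ and on $L$, whose supports meet exactly
in $q$. Their commutator is a $3$-cycle moving two points of $N_a$.

Let $\Omega_0$ be maximal among the sets that contain the support of this
$3$-cycle and satisfy $\Alt(\Omega_0)\subseteq\AI$. The alternating groups of
two intersecting sets of size at least $3$ generate the alternating group of the
union. So each translate of $\Omega_0$ under $\AI$ is equal to $\Omega_0$ or
disjoint from it. By $2$-transitivity, $\Omega_0$ contains $N_a(\F_p)$. Hence
the rational points of each special curve lie in one translate of $\Omega_0$.
The special curves form a connected configuration with rational intersection
points, so all these translates equal $\Omega_0$.

By Proposition~\ref{prop:gens} and Lemma~\ref{lem:reduction}, $A_0$ is generated
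by elements that each take some special curve to a special curve. These elements
preserve $\Omega_0$, which is therefore an orbit.
\end{proof}

\subsubsection{Parity of $A_0$}

Together with Theorem~\ref{thm:alt}, the following result proves
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:parity}
The group $\AI$ is contained in $\Alt(\Omega)$ if and only if $E$ is not
exceptional.
\end{thm}

\begin{lem}\label{lem:sign}
Let $g\in A_0$, and suppose that $g^2$ is the translation by some $a\in E[2]^2$,
possibly zero. Then $g$ is even if and only if its number of fixed points in
$\Omega$ is divisible by $4$.
\end{lem}

\begin{proof}
Each term of
\[
|\Omega|=16(p+1)+\tfrac12\bigl(|E(\F_p)|^2-16\bigr)
+\tfrac12\bigl(|E^{\rm tw}(\F_p)|^2-16\bigr)
\]
is divisible by $8$. If $a\ne0$, the translation fixes just the eight geometric
points $\pm b$ with $2b=a$. These are permuted transitively by $E[2]^2$, so all
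or none are rational. Let $n_i$ be the number of $i$-cycles of $g$. For every
$a$, both $n_1+2n_2$ and $n_1+2n_2+4n_4$ are thus divisible by $8$. Hence
$n_2+n_4\equiv n_1/2\bmod2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
The group $\Aff$ is generated by $e$, the exchange of factors, and elements of
order $3$. Indeed this is true of $\GL_2(\Z)$, and a matrix of order $3$
followed by a translation still has order $3$. The fixed locus of $e$ consists
of the eight lines of slope $0$ and $\infty$. That of the exchange consists of
the images of the diagonal and antidiagonal. They have $8(p+1)$ and $2(p+1)$
rational points, so $\Aff$ acts evenly.

Now let $\phi$ be one of the generators of Proposition~\ref{prop:gens}. By
Lemmas~\ref{lem:reduction} and~\ref{lem:sign}, we need only count the rational
fixed points of $\bar\phi$ on the null curves of Lemma~\ref{lem:null}. Note that
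an automorphism of $E$ is determined up to sign by its action on $E[2]$, since
an automorphism of $E/\pm1\cong\P^1$ fixing four points is trivial.

{\em Type I.} If $j(E)\ne0$, there is no null curve. If $j(E)=0$, there is a
root $\alpha$ of $\alpha^2-\alpha+1$, and $\alpha,1-\alpha$ act on $E[2]$ as
$\omega,\bar\omega$ in some order. So there is exactly one null curve $B/\pm1$.
Being unique, it is defined over $\F_p$ and preserved by $\bar\phi$. On it,
$\bar\phi^2$ is induced by translation by a nonzero element of $B[2]$, and so is
nontrivial. Thus $\bar\phi$ acts as an element of order $4$ of $\PGL_2(\F_p)$.
Such an element has two rational fixed points if $p\equiv1\bmod4$, and none
otherwise. Hence $\bar\phi$ is odd exactly when $j(E)=0$ and $p\equiv1\bmod4$.

In the other two types $\bar\phi$ is an involution negating the $2$-form. Its
fixed locus is then a disjoint union of null curves, and each of these contains
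$0$ or $p+1$ rational points. If $p\equiv3\bmod4$, it follows that $\bar\phi$ is
even. So assume that $p\equiv1\bmod4$.

{\em Type II.} Either there is no null curve, or there are two, given by the
graphs of $\pm\alpha$. These are exchanged by $e$, which commutes with
$\bar\phi$. There are thus $0$ or $2(p+1)$ rational fixed points, and $\bar\phi$
is even.

{\em Type III.} By Deuring's lifting theorem, $E$ has an endomorphism with
$\alpha^2-\alpha+2=0$ exactly when
$j(E)=j\bigl((1+\sqrt{-7})/2\bigr)=-3375$. Otherwise there is no null curve, and
$\bar\phi$ is even.

Suppose then that $j(E)=-3375$. Since $4$ divides $|E(\F_p)|$ but not $p+1$, the
curve $E$ is ordinary. Its endomorphism ring is commutative, so $\alpha$ and
$1-\alpha$ are the only roots. They act on $E[2]$ as complementary projections
of rank $1$. The subgroup $B$ attached to $\alpha$ has
$B[2]=\alpha E[2]\times(1-\alpha)E[2]$, and for $1-\alpha$ the two factors are
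interchanged. Take $Z=B[2]$, which has the form required in type III. For this
$Z$ there is exactly one null curve, so it is defined over $\F_p$ and preserved
by $\bar\phi$. It contains a geometric fixed point, because it is a projective
line. As $\bar\phi$ has no isolated fixed points, the whole curve is fixed.
Hence there are $p+1\equiv2\bmod4$ rational fixed points, and $\bar\phi$ is odd.
\end{proof}

\section{An exceptional Kummer surface}\label{sec:example}

Logan and Patashnick report that $\AI$ is transitive for every $E$ with $p<100$.
To make the correction independent of that computation, we verify one
exceptional case directly.

\begin{prop}
For $E:y^2=x^3-1$ over $\F_{13}$, the group $\AI$ is the symmetric group on the
$408$ points of $K(\F_{13})$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to prove transitivity. Here
$(e_1,e_2,e_3)=(1,3,9)$. The halves of $T_1,T_2,T_3$ have abscissas in the pairs
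\[
\{5,10\},\qquad\{2,4\},\qquad\{6,12\}
\]
respectively. At these $f$ takes the nonsquare values $7$ and $11$. It follows
that $E^{\rm tw}(\F_{13})\cong(\Z/4)^2$ and $E(\F_{13})\cong\Z/2\times\Z/6$, so
$|\Omega|=408$.

Consider a point $\pm(x,y)\in\Omega$. If $2x$ and $2y$ generate a cyclic group,
then $\GL_2(\Z)$ moves it to a point with $2y=0$, which lies on a special curve.
So it belongs to the orbit $\Omega_0$ of Theorem~\ref{thm:alt}. The remaining
points form the set $W$ of bases of $E^{\rm tw}[4]$ up to sign, and $\GL_2(\Z)$
is transitive on $W$. It is therefore enough to show that $A_0$ does not
preserve $W$.

On $z^2=f(u)f(v)$, the set $W$ consists of the points for which $u$ and $v$ lie
in two different pairs above. The fibre $t=2$ of \eqref{eq:t} is smooth, since
the singular fibres are at $t=0,3,4,12,\infty$. On it $v=2u+1$, which sends
$u=5,10,2,4,6,12$ to $v=11,8,5,9,0,12$. So this fibre contains exactly two
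points of $W$, those above $(u,v)=(2,5)$. But the translations by the $2$-torsion
sections of the fibration form a subgroup of $A_0$ of order $4$, which acts
freely on this fibre. Hence $W$ is not preserved.
\end{proof}

\end{document}
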